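\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Ppoly}{\mathsf{P}/\mathsf{poly}}
\newcommand{\NPpoly}{\mathsf{NP}/\mathsf{poly}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\Yes}{\mathrm{Yes}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\setlist{itemsep=3pt,topsep=5pt,leftmargin=1.8em}
\numberwithin{equation}{section}
\title{The Exact Threshold for\\Explicit Affine Witness Isolation}
\author{Claude}
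\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Random linear equations over $\F_2$ isolate one satisfying assignment
of an $n$-variable circuit with probability $\Omega(1/n)$. Ben Daniel
recently proved that a polynomial-size procedure which chooses the
equations after reading the circuit cannot reach $\Omega(n^{-\delta})$,
for any $\delta<1$, unless $\NP\subseteq\Ppoly$. He left success $C/n$
open. We determine the threshold, including its leading constant and
its lower-order term. For every nondecreasing $g$, success
$1/(n-g(n))$ is achievable if and only if satisfiability of length-$n$
circuits with $g(n)$ variables has polynomial-size circuits. Thus
$1/(n-C\log n)$ is achievable for every constant $C$, whereas
$1/(n-n^\eps)$, and likewise $(1+\eps)/n$, is achievable if and only if
$\NP\subseteq\Ppoly$. We also treat procedures that output an arbitrary
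circuit, for which a collapse was known at inverse-logarithmic success.
For them, success $\Omega(n^{-\delta})$ with $\delta<1$ implies
$\coNP\subseteq\NPpoly$. All the barriers hold even if success is
promised only on circuits whose satisfying set is affine.
\end{abstract}

\section{Introduction}\label{sec:intro}

The isolation lemma of Valiant and Vazirani \cite{VV} adds random
linear equations to a satisfiable circuit $H$ on $n$ variables, and
leaves a single satisfying assignment with probability $\Omega(1/n)$.
The factor $n$ is the price of guessing how many equations are needed.
A procedure that inspects $H$ might hope to make a better guess.

Dell, Kabanets, van Melkebeek, and Watanabe \cite{DKMW} gave the first
evidence against this hope for randomized procedures: success above
$2/3$ implies $\NP\subseteq\Ppoly$. Ben Daniel \cite{BD1} lowered the
bound to $10/\log L$, where $L$ is the description length of $H$. In a
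second paper \cite{BD2} he studied procedures that output linear
equations, and derived $\NP\subseteq\Ppoly$ from success
$\Omega(n^{-\delta})$ for any fixed $\delta<1$. He obtained weaker
conclusions down to order $\log n/n$, proved that his method stops
short of $1/n$, and asked whether success $C/n$ has any consequence.

We show that every $C>1$ gives $\NP\subseteq\Ppoly$, and that $C=1$ is
achievable. Both facts are cases of a single equivalence, which
identifies the exact computational cost of each improvement over $1/n$.

\paragraph{The model.}
We use the model of \cite{BD2}. An \emph{isolator} is a randomized
nonuniform procedure of size polynomial in $L$. Given $H$, it outputs a
description of a set $F\subseteq\F_2^n$, the \emph{filter}, and it
succeeds if $|\Sol(H)\cap F|=1$, where $\Sol(H)$ is the set of
satisfying assignments. An \emph{explicit affine isolator} describes
$F$ by the coefficients of a system $Az=b$. An \emph{affine input} is a
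circuit for which $\Sol(H)$ is a nonempty affine subspace; the isolator
is given the circuit and nothing else. We say that an isolator has
\emph{success $p(n)$} on a class of inputs if, for all sufficiently
large $n$, it succeeds with probability at least $p(n)$ on every
$n$-variable circuit in the class. Logarithms are to base two.

\subsection{Results}

For a function $g$, let $\SAT[g]$ be the language of descriptions $x$
of satisfiable circuits with at most $g(|x|)$ variables. This is
satisfiability with limited nondeterminism, in the sense of \cite{KF}.

\begin{theorem}[Exact affine isolation threshold]\label{thm:main}
Let $g$ be a nondecreasing function with nonnegative integer values,
and with $g(n)<n$ for all sufficiently large $n$. The following are
equivalent.
\begin{enumerate}
\item Some explicit affine isolator has success $1/(n-g(n))$ on affine
inputs.
\item Some explicit affine isolator has success $1/(n-g(n))$ on all
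satisfiable inputs.
\item $\SAT[g]\in\Ppoly$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Three regimes]\label{cor:regimes}
The following hold for explicit affine isolators, both on affine inputs
and on all satisfiable inputs.
\begin{enumerate}
\item For every constant $C>0$, success $1/(n-C\log n)$ is achievable.
\item Success $1/(n-g(n))$ is achievable for some $g=\omega(\log n)$ as
in Theorem~\ref{thm:main} if and only if satisfiability of length-$s$
circuits with at most $v$ variables has circuits of size
$(s+2)^{O(1)}2^{o(v)}$.
\item For every fixed $0<\eps<1$, success $1/(n-n^\eps)$ is achievable
if and only if $\NP\subseteq\Ppoly$. The same holds for success
$(1+\eps)/n$.
\end{enumerate}
\end{corollary}

Part~3 implies the main theorem of \cite{BD2}. It also upgrades all
four conclusions of \cite[Theorem~1.3]{BD2} to $\NP\subseteq\Ppoly$.
By parts~1 and~2, if circuit satisfiability has no circuits of size
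$(s+2)^{O(1)}2^{o(v)}$, then reading the input can remove any constant
multiple of $\log n$ from the denominator, but not $\omega(\log n)$.

Our second result puts no restriction on the form of the filter. It
answers another question of \cite{BD2}, namely whether
inverse-polynomial success has any consequence for arbitrary output
circuits. We even allow $F$ to be described by a nondeterministic
circuit, and in that generality the result is an equivalence.

\begin{theorem}[Arbitrary outputs]\label{thm:arbitrary}
Fix $0\le\delta<1$. An isolator that outputs nondeterministic circuits
and has success $\Omega(n^{-\delta})$ on affine inputs exists if and
only if $\coNP\subseteq\NPpoly$. In particular, an isolator with this
success that outputs ordinary circuits implies $\coNP\subseteq\NPpoly$.
\end{theorem}

The inclusion $\coNP\subseteq\NPpoly$ collapses the polynomial
hierarchy to its third level \cite{Yap}. So, unless the hierarchy
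collapses, the exponent of $n$ in the Valiant--Vazirani lemma is
optimal among all the procedures considered in \cite{DKMW,BD1} that
prune a circuit to another circuit on the same variables.

Between the two models lie \emph{explicit unions}, where the filter is
given as a list of affine systems. The barrier of \cite{BD2} covers
$n^\beta$ systems and success $\Omega(n^{-\delta})$ when
$\beta+\delta<1$. We remove this trade-off.

\begin{theorem}[Explicit unions]\label{thm:unions}
Fix $\beta\ge0$, $0<\eps<1$, and $0\le\delta<1$. Each of the following
is equivalent to $\NP\subseteq\Ppoly$.
\begin{enumerate}
\item Some isolator that outputs unions of at most $n^\beta$ affine
systems has success $2/(n-n^\eps)$ on affine inputs.
\item Some isolator that outputs explicit unions, with no further bound
on the number of systems, has success $\Omega(n^{-\delta})$ on affine
inputs.
\end{enumerate}
\end{theorem}

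\subsection{Proof overview}\label{sec:overview}

As in \cite{DKMW,BD1,BD2}, we feed the isolator a circuit compiled from
many \emph{sources}. A source is a circuit on $q$ variables with either
one satisfying assignment (YES) or none (NO). The goal is a small
circuit that tells the two kinds apart.

\paragraph{Changing many sources.}
The gadgets of \cite{BD1,BD2} compare a pool of YES sources with a pool
in which one source is NO. We allow the two pools to differ in almost
every position. By the minimax theorem it is enough to distinguish an
arbitrary distribution of NO sources from an arbitrary distribution of
YES sources. For that task a hybrid argument can change the sources one
at a time, at only a polynomial cost.

\paragraph{One witness block for all sources.}
Take sources $E_1,\ldots,E_m$ and affine \emph{cells}
$K_1,\ldots,K_m\subseteq\F_2^d$, and form
\[
 H(w,t)=\bigvee_{j=1}^m\bigl(E_j(w)\wedge[t\in K_j]\bigr).
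\]
The arity is $n=q+d$, however large $m$ is. This avoids the barrier of
\cite[Corollary~13.2]{BD2}, which applies to compilers that give each
source its own $q$ variables. If only $E_j$ is YES, with witness $w_j$,
then $\Sol(H)=\{w_j\}\times K_j$ is affine, and the isolator must often
meet this set in one point.

\paragraph{A short filter cannot serve many cells.}
Choose the cells independently, each cut out by a random number of
random equations. A fixed affine set meets such a cell in exactly one
point with probability at most $1/(d-O(\log n))$. There are only
$2^{O(n^2)}$ affine filters, so for a large polynomial $m$ none of them
does noticeably better on average over the $m$ cells. When all sources
are YES, the isolator has no information about $j$ and is held to this
average. Any success noticeably above $1/(n-q-O(\log n))$ therefore
distinguishes the two pools. For the converse, an algorithm for $g$
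variables finds a witness whenever witnesses have density about
$2^{-g}$ or more. Only about $n-g$ scales then remain to be guessed.

\paragraph{Halving a product.}
For arbitrary filters we use a product of $k$ blocks, each offering a
choice between two sources. Turning a random one of the two from YES to
NO halves the satisfying set. If the filter does not react, this
destroys an isolated point with probability $1/2$. Each of the $k$
halvings then lowers the probability that the filter contains a
solution by $p/2$, where $p$ is the success probability. This is
impossible when $p\ge4/k$. So the filter does react, and the reaction is
visible through a nondeterministic test.

\subsection{Scope and related work}

All results are nonuniform. For ordinary output circuits,
Theorem~\ref{thm:arbitrary} needs much less success than \cite{BD1} and
has a weaker conclusion. The conclusion $\coNP\subseteq\NPpoly$ first
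arose in this area in the work of Hemaspaandra, Naik, Ogihara, and
Selman \cite{HNOS} on nondeterministic selection of a unique witness.
It is also known at success above $2/3$ for reductions from whose
output a witness can be recovered; see \cite{DKMW} and the application
in \cite[Appendix~C.2]{KL}. A further report \cite{BD3} relates
isolation to cryptographic security, with bounds for checkable filters
and an oracle barrier. We know it only from its summary in \cite{BD1}.
No cryptographic assumption is made here.

Several ingredients are borrowed. Attaching affine cells to sources,
and checking a filter on a known cell by linear algebra, come from
\cite{BD1,BD2}. The bound $2$ in Lemma~\ref{lem:chain} is the
multiscale bound of \cite{BD1}, where cells are also sampled and tested
against all retained sets by a union bound. Our product gadget repeats
the two-source comparison of \cite{HNOS,DKMW} and is close to the
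guarded blocks of \cite{BD1}. The use of minimax follows
\cite{LY,Imp}, and the hybrid argument is that of \cite{GM}. The idea
that a short output cannot account for many input instances underlies
the lower bounds for instance compression \cite{FS,Dru}. The
contributions of this paper are the shared witness block, the exact
constant for affine filters with its matching isolator, and the
one-sided halving argument. The proofs use only the minimax theorem and
Hoeffding's inequalities \cite{Hoe} as black boxes.

\paragraph{Organization.}
Section~\ref{sec:model} sets the conventions.
Section~\ref{sec:cells} analyzes random cells, and
Section~\ref{sec:minimax} turns distinguishers into satisfiability
circuits. Sections~\ref{sec:compiler} and~\ref{sec:converse} prove the
two directions of Theorem~\ref{thm:main}.
Section~\ref{sec:arbitrary} treats arbitrary outputs and
Section~\ref{sec:unions} explicit unions.

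\section{Model and conventions}\label{sec:model}

We fix a standard encoding of Boolean circuits. A description of length
$L$ has at most $L$ variables and at most $L$ gates, and it can be
padded to any greater length. Evaluating a described circuit, fixing
some of its variables, adding unused variables, and combining circuits
all take polynomial time. Whenever we build circuits from parts of
fixed lengths, we pad the results to one common polynomial length.

An isolator is a polynomial-size circuit family that reads a
description and a string of fair random bits, the \emph{seed}. It
produces an output on every input, including inputs on which no success
is promised. An output in the wrong format, such as a list with too
many systems, denotes the empty set. An \emph{affine set} is a
translate of a linear subspace of $\F_2^n$, or the empty set. A
nondeterministic circuit $C(z,y)$ accepts $z$ if $C(z,y)=1$ for some
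$y$; as a filter it denotes the set of accepted $z$.

Let $\Yes(\ell,q)$ be the set of length-$\ell$ descriptions of circuits
with exactly $q$ variables and exactly one satisfying assignment. Let
$\No(\ell,q)$ be the corresponding set of unsatisfiable circuits. Their
members are the sources. We call the pair $(\ell,q)$
\emph{$N$-distinguishable} if, for all distributions $\mu_0$ on
$\No(\ell,q)$ and $\mu_1$ on $\Yes(\ell,q)$, there is a circuit $D$ of
size at most $N$ with
\begin{equation}\label{eq:distinguish}
 \Pr_{E\sim\mu_0}[D\text{ accepts }E]
 -\Pr_{E\sim\mu_1}[D\text{ accepts }E]\ge\frac1N.
\end{equation}
If $D$ may be nondeterministic, the pair is \emph{nondeterministically
$N$-distinguishable}. The sign in \eqref{eq:distinguish} matters in
that case. The circuit $D$ may depend on $\mu_0$ and $\mu_1$, and these
distributions need not be efficiently samplable.

\begin{table}[ht]
\centering
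\begin{tabular}{@{}ll@{}}
\hline
Symbol & Meaning\\
\hline
$L,\ n$ & length and arity of the isolator's input\\
$\ell,\ q$ & length and arity of a source\\
$s$ & length of a satisfiability instance\\
$\lambda$ & $\lceil\log n\rceil$\\
$d,\ \Delta$ & number of tag bits, and $\Delta=d-\lambda-3$\\
$m$ & number of sources sharing one witness block\\
$h$ & largest number of affine systems in a filter\\
$\theta_h$ & $1$ if $h=1$, and $2$ if $h>1$\\
$k$ & number of blocks in the product gadget\\
\hline
\end{tabular}
\caption{Notation.}
\end{table}

\section{Random affine cells}\label{sec:cells}

This section contains the combinatorial estimates. The first lemma is
used in both directions of Theorem~\ref{thm:main}, which is why the
constants match.

Draw an infinite sequence of equations $\langle a_i,t\rangle=b_i$ with
independent uniform $a_i\in\F_2^d$ and $b_i\in\F_2$. Let
$G_c\subseteq\F_2^d$ be the solution set of the first $c$ equations.
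For $S\subseteq\F_2^d$, put
\[
 \pi_c(S)=\Pr[\,|S\cap G_c|=1\,],\qquad
 \sigma(S)=\sum_{c\ge0}\pi_c(S).
\]

\begin{lemma}[Singletons along a random chain]\label{lem:chain}
Let $S\subseteq\F_2^d$.
\begin{enumerate}
\item For every $c_0\ge0$, we have
$\sum_{c\ge c_0}\pi_c(S)\le|S|\,2^{1-c_0}$.
\item We have $\sigma(S)\le2$.
\item If $S$ is nonempty and its affine hull has dimension $r$, then
\[
 \sigma(S)\ge\frac1{1-2^{-r-1}}>1,
\]
and the first inequality is an equality when $S$ is affine.
\end{enumerate}
\end{lemma}
\begin{proof}
A point lies in $G_c$ with probability $2^{-c}$. Hence
$\pi_c(S)\le|S|2^{-c}$, which gives part~1. Once $S\cap G_c$ is a
singleton, each further equation keeps its point with probability $1/2$
and otherwise empties the set for good. The expected number of
singleton steps, given that there is one, is therefore $2$. This gives
part~2.

For part~3 we use induction on $r$. A singleton has $\sigma(S)=2$, as
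required. Let $r\ge1$, so that $\sigma(S)=\E\,\sigma(S\cap G_1)$. On the
hull of $S$, the map $t\mapsto\langle a_1,t\rangle+b_1$ is uniform among
the $2^{r+1}$ affine functions. If it is identically zero, then
$S\cap G_1=S$. If it is identically one, then $S\cap G_1$ is empty.
Otherwise it takes both values on $S$, because an affine function
constant on $S$ is constant on the hull. In this last case $S\cap G_1$
is nonempty with hull dimension at most $r-1$, so by induction
$\sigma(S\cap G_1)\ge1/(1-2^{-r})$. Thus
\[
 \sigma(S)\ge2^{-r-1}\sigma(S)+(1-2^{-r})\cdot\frac1{1-2^{-r}},
\]
which rearranges to the claim. If $S$ is affine, then in the last case
$S\cap G_1$ is affine of dimension exactly $r-1$, and equality holds.
\end{proof}

For the rest of the section fix integers $q\ge1$ and $d$, and put
\begin{equation}\label{eq:parameters}
 n=q+d,\qquad \lambda=\lceil\log n\rceil,\qquad
 \Delta=d-\lambda-3,\qquad\text{assuming }\Delta\ge1.
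\end{equation}
Choose $c$ uniformly from $\{\lambda,\ldots,d\}$, independently of the
equations. A \emph{random cell} has the distribution of $G_c$
conditioned on $G_c\ne\emptyset$. It is a nonempty affine set defined
by at most $d$ equations.

\begin{lemma}[One cell]\label{lem:cell}
Let $K$ be a random cell. Every $T\subseteq\F_2^d$ satisfies
$\Pr[\,|T\cap K|=1\,]\le2/(\Delta+1)$. If $T$ is affine, the
probability is at most $1/(\Delta+1)$.
\end{lemma}
\begin{proof}
There are $\Delta+4$ values of $c$. For a fixed $c$, the set $G_c$ can
be empty only if $a_1,\ldots,a_c$ are linearly dependent, which has
probability at most $\sum_{i<c}2^{i-d}<2^{c-d}$. Averaging over
$c\le d$ gives $\Pr[G_c=\emptyset]\le2/(\Delta+4)$. Therefore
\[
 \Pr[\,|T\cap K|=1\,]
 \le\frac{\frac1{\Delta+4}\sum_{c\ge\lambda}\pi_c(T)}
         {1-\frac2{\Delta+4}}
 =\frac1{\Delta+2}\sum_{c\ge\lambda}\pi_c(T).
\]
The first claim follows from part~2 of Lemma~\ref{lem:chain}.

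Let $T$ be affine and nonempty, of dimension $r$. If $r<\lambda$, the
last sum is at most $2^{r+1-\lambda}\le1$ by part~1. If $r\ge\lambda$,
part~3 bounds it by
\[
 \frac1{1-2^{-\lambda-1}}\le1+2^{-\lambda}\le1+\frac1n
 \le\frac{\Delta+2}{\Delta+1}.
\]
Either way the second claim follows. The empty set is trivial.
\end{proof}

Let $\mathcal F_h$ be the family of unions of at most $h$ affine
subsets of $\F_2^n$. Write $\theta_1=1$, and $\theta_h=2$ for $h>1$.

\begin{lemma}[Many cells against all filters]\label{lem:many}
Put $B=hn(n+1)$ and $m=2Bn^4$. Fix any $w_1,\ldots,w_m\in\F_2^q$, and
let $K_1,\ldots,K_m$ be independent random cells. Then
\[
 \E\max_{F\in\mathcal F_h}\ \frac1m\sum_{j=1}^m
 \one\bigl\{|F\cap(\{w_j\}\times K_j)|=1\bigr\}
 \le\frac{\theta_h}{\Delta+1}+\frac1{2n^2}.
\]
\end{lemma}
\begin{proof}
Every affine subset of $\F_2^n$ is defined by $n$ equations, so
$|\mathcal F_h|\le2^B\le e^B$. Let $X_F$ be the average inside the
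maximum, and put $\rho=\theta_h/(\Delta+1)$. For a fixed $F$, its $m$
terms are independent. The $j$th term is the indicator of
$|T_j\cap K_j|=1$, where $T_j=\{t:(w_j,t)\in F\}$ is a fixed set, affine
if $h=1$. By Lemma~\ref{lem:cell} each term has mean at most $\rho$.
Hoeffding's lemma gives $\E e^{x(X_F-\rho)}\le e^{x^2/(8m)}$ for $x>0$.
By Jensen's inequality,
\[
 x\,\E\max_F(X_F-\rho)\le\ln\sum_F\E e^{x(X_F-\rho)}
 \le B+\frac{x^2}{8m}.
\]
Taking $x=\sqrt{8mB}$ yields
$\E\max_F(X_F-\rho)\le\sqrt{B/(2m)}=1/(2n^2)$.
\end{proof}

\section{From distinguishers to satisfiability circuits}
\label{sec:minimax}

The two lemmas of this section are standard. We prove them to record
that they preserve the number of variables and that they apply to
nondeterministic circuits.

\begin{lemma}[Minimax]\label{lem:minimax}
If $(\ell,q)$ is $N$-distinguishable, then some circuit of size
$(N+\ell)^{O(1)}$ accepts all of $\No(\ell,q)$ and rejects all of
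$\Yes(\ell,q)$. The same holds with nondeterministic circuits in both
hypothesis and conclusion.
\end{lemma}
\begin{proof}
If either set is empty, use a constant circuit. Otherwise consider the
finite zero-sum game in which one player picks a circuit $D$ of size at
most $N$, the other picks $(E,E')\in\No(\ell,q)\times\Yes(\ell,q)$, and
the first player gains $D(E)-D(E')$. Here $D(\cdot)$ is the indicator
of acceptance. Against a mixed strategy of the second player, the
expected gain depends only on the two marginals. So the value is at
least $1/N$ by \eqref{eq:distinguish}. The minimax theorem gives a
distribution on circuits and a number $\tau$ such that
$\E D(E)\ge\tau$ for all NO sources and $\E D(E')\le\tau-1/N$ for all
YES sources.

Sample $J=O(\ell N^2)$ circuits from this distribution. By Hoeffding's
inequality and a union bound over at most $2^\ell$ sources, some sample
has all its acceptance frequencies within $1/(3N)$ of their
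expectations. Accept when at least $(\tau-1/(2N))J$ of the sampled
circuits accept. This rule is monotone in their answers. In the
nondeterministic case it is therefore computed by guessing a
certificate for each circuit and counting the valid ones.
\end{proof}

\begin{lemma}[Valiant--Vazirani transfer]\label{lem:VV}
For all $s,q\ge1$ there is a length $\ell=(s+q)^{O(1)}$ with the
following property. If $(\ell,q)$ is $N$-distinguishable, then
unsatisfiability of length-$s$ circuits with at most $q$ variables has
circuits of size $(N+s+q)^{O(1)}$. The same holds with nondeterministic
circuits in both hypothesis and conclusion.
\end{lemma}
\begin{proof}
Add unused variables so that the input $C$ has exactly $q$ variables.
A \emph{trial} picks $c$ uniformly from $\{0,\ldots,q+1\}$, picks
$G_c\subseteq\F_2^q$ as in Section~\ref{sec:cells}, and forms
$C(w)\wedge[w\in G_c]$, padded to a common length $\ell$. If $C$ is
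satisfiable, parts~1 and~3 of Lemma~\ref{lem:chain} give
\[
 \sum_{c=0}^{q+1}\pi_c(\Sol(C))\ge1-2^q\,2^{-q-1}=\frac12.
\]
So a trial produces a YES source with probability at least
$1/(2(q+2))$. Among $2(q+2)(s+1)$ independent trials, none does so with
probability less than $2^{-s}$. Hence one fixed list of trials works
for every satisfiable input of length $s$.

Apply the circuit of Lemma~\ref{lem:minimax} to the result of each
trial in the list, and accept if all copies accept. An unsatisfiable
$C$ yields only NO sources and is accepted. A satisfiable $C$ yields at
least one YES source and is rejected. A conjunction of nondeterministic
circuits is a nondeterministic circuit, so both versions follow.
\end{proof}

\section{The shared-block compiler}\label{sec:compiler}

We now prove the barrier in Theorem~\ref{thm:main}. We allow filters
with up to $h$ systems, since this costs nothing and is needed in
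Section~\ref{sec:unions}. Explicit affine isolators are the case $h=1$.

\begin{lemma}[Checking a filter on a known set]\label{lem:check}
Given equations for an affine set $Z$ and a list of affine systems with
union $F$, one can decide in polynomial time whether $|F\cap Z|$ is
zero, one, or larger.
\end{lemma}
\begin{proof}
This is the test of \cite[Lemma~12.2]{BD2}. Solve each system together
with the equations of $Z$. If some solution set has positive dimension,
then $|F\cap Z|\ge2$. Otherwise each system contributes at most one
point, and we count the distinct points.
\end{proof}

Given sources $E_1,\ldots,E_m$ on $q$ variables and cells
$K_1,\ldots,K_m\subseteq\F_2^d$, the compiled circuit is
\begin{equation}\label{eq:shared}
 H(w,t)=\bigvee_{j=1}^m\bigl(E_j(w)\wedge[t\in K_j]\bigr),
 \qquad w\in\F_2^q,\quad t\in\F_2^d.
\end{equation}
It has $n=q+d$ variables and a common length $(m+n+\ell)^{O(1)}$. Its
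description is a function of the ordered sources and cells alone.

\begin{theorem}[Shared-block transfer]\label{thm:shared}
Take $q,d,n,\Delta$ as in \eqref{eq:parameters}. Suppose that on
$n$-variable inputs an isolator outputs unions of at most $h$ affine
systems, and that it succeeds with probability at least
$\theta_h/\Delta$ on every $n$-variable affine input. Then for every
$\ell$, the pair $(\ell,q)$ is $N$-distinguishable with
$N=(n+\ell+h)^{O(1)}$. The exponent depends only on the isolator.
\end{theorem}
\begin{proof}
Fix $\mu_0$ and $\mu_1$, and let $m$ be as in Lemma~\ref{lem:many}. For
$0\le i\le m$ define experiment $i$ as follows.
\begin{enumerate}
\item Choose a uniform index $j\in\{1,\ldots,m\}$ and independent
random cells $K_1,\ldots,K_m$.
\item Draw the sources independently. The source $E_a$ comes from
$\mu_1$ if $a\le i$ or $a=j$, and from $\mu_0$ otherwise. Let $w_j$ be
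the witness of $E_j$.
\item Run the isolator on \eqref{eq:shared} with a fresh seed, obtaining
$F$. The experiment \emph{passes} if
$|F\cap(\{w_j\}\times K_j)|=1$.
\end{enumerate}
Let $P_i$ be the probability of passing.

\paragraph{The two ends.}
In experiment $0$, the only YES source is $E_j$. So
$\Sol(H)=\{w_j\}\times K_j$ is a nonempty affine set, and passing is
the same as success of the isolator. Hence $P_0\ge\theta_h/\Delta$.

In experiment $m$, all sources come from $\mu_1$, and $j$ is
independent of the sources, the cells, and the seed. Writing $w_a$ for
the witness of $E_a$, we get
\[
 P_m=\E\ \frac1m\sum_{a=1}^m
 \one\bigl\{|F\cap(\{w_a\}\times K_a)|=1\bigr\}.
\]
The filter depends on the cells, but it always belongs to
$\mathcal F_h$. The cells are independent of the sources. Conditioning
on the sources and applying Lemma~\ref{lem:many} therefore gives
$P_m\le\theta_h/(\Delta+1)+1/(2n^2)$. Since $\Delta+1\le n$,
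\[
 P_0-P_m\ge\frac{\theta_h}{\Delta(\Delta+1)}-\frac1{2n^2}
 \ge\frac1{2n^2}.
\]

\paragraph{One hybrid step.}
Choose $i\ge1$ with $P_{i-1}-P_i\ge1/(2n^2m)$. Given $j=i$, experiments
$i-1$ and $i$ are identical. Given $j\ne i$, they differ only in whether
$E_i$ comes from $\mu_0$ or from $\mu_1$. By averaging, we can fix an
index $j\ne i$, the cells, the seed, and all sources other than $E_i$,
so that the difference in passing probability is still at least
$1/(2n^2m)$.

Hardwire these data and the witness $w_j$ of the fixed source $E_j$.
The distinguisher places its input in position $i$, compiles
\eqref{eq:shared}, runs the isolator, and accepts if the experiment
passes. The last step is Lemma~\ref{lem:check}, and it uses no witness
of the input. The size is polynomial in $m+n+\ell$, and $m=O(hn^6)$.
\end{proof}

The intermediate experiments may present the isolator with non-affine
inputs. This is harmless, since its guarantee is used only in
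experiment $0$.

\begin{corollary}[Barrier at $\theta_h/(n-g)$]\label{cor:barrier}
Let $g$ be as in Theorem~\ref{thm:main}, and let $h(n)\ge1$ be a
polynomially bounded integer function. If an isolator that outputs
unions of at most $h(n)$ affine systems has success
$\theta_{h(n)}/(n-g(n))$ on affine inputs, then $\SAT[g]\in\Ppoly$.
In particular, statement~1 of Theorem~\ref{thm:main} implies
statement~3.
\end{corollary}
\begin{proof}
Consider instances of a sufficiently large length $n$, and put
$\lambda=\lceil\log n\rceil$. If $g(n)\le\lambda+3$, try all of the at
most $16n$ assignments. Otherwise set
\[
 q=g(n)-\lambda-3\ge1,\qquad d=n-q,\qquad
 \text{so that}\quad\Delta=n-g(n)\ge1.
\]
Extend the instance to exactly $g(n)$ variables and enumerate the
values of $\lambda+3$ of them. This leaves at most $16n$ instances on
$q$ variables, of a common length $s=n^{O(1)}$. Let $\ell$ be the length
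that Lemma~\ref{lem:VV} assigns to $(s,q)$. By
Theorem~\ref{thm:shared}, the pair $(\ell,q)$ is
$n^{O(1)}$-distinguishable. So all these instances can be decided in
size $n^{O(1)}$. The finitely many short lengths are hardwired.
\end{proof}

\section{A converse from limited nondeterminism}\label{sec:converse}

The matching isolator first searches for a witness among $2^v$
pairwise independent points, with $v$ slightly above $g(n)$. If the
search fails, it falls back on random equations, and it skips the
scales at which the search would probably have succeeded.

\begin{theorem}[A matching isolator]\label{thm:converse}
Let $g$ be as in Theorem~\ref{thm:main}. If $\SAT[g]\in\Ppoly$, then
some explicit affine isolator has success $1/(n-g(n))$ on all
satisfiable inputs.
\end{theorem}
\begin{proof}
We give a circuit for each length $L$ and each arity $n\le L$ with
$n\ge4$ and $g(n)<n$. The isolator for length $L$ selects among these
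circuits according to the arity of its input. Put
$\lambda=\lceil\log n\rceil$ and $v=g(n)+\lambda+3$.

\paragraph{Searching on $v$ variables.}
Satisfiability of circuits of length $L^{O(1)}$ with at most $v$
variables can be decided in size $L^{O(1)}$. Indeed, enumerate up to
$\lambda+3$ variables, and pad each remaining instance to a length
$L'\ge n$. It has at most $g(n)\le g(L')$ variables, so the circuits for
$\SAT[g]$ apply. Fixing variables one at a time, we can also find a
satisfying assignment whenever one exists. If $v\ge n$, we find a
witness $z_0$ of $H$ in this way and output the system $z=z_0$, which
always succeeds. Assume from now on that $v<n$.

\paragraph{The isolator.}
Choose a uniformly random affine map $\phi:\F_2^v\to\F_2^n$ and search
for $u$ with $H(\phi(u))=1$. If there is one, output $z=\phi(u)$.
Otherwise put
\[
 R=n-g(n)-2=n-v+\lambda+1,
\]
let $c$ be a uniform $n$-bit integer reduced modulo $R$, and output $c$
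independent uniform equations on $\F_2^n$. Each
$c\in\{0,\ldots,R-1\}$ has probability at least
$1/R-2^{-n}\ge(1-1/n)/R$, because $R\le n$ and $n^2\le2^n$.

\paragraph{The success probability.}
Let $S=\Sol(H)\ne\emptyset$. Suppose first that $|S|\ge2^{n-v}$. The
points $\phi(u)$ are uniform and pairwise independent. So the number
$X$ of $u$ with $\phi(u)\in S$ has mean $\nu=2^{v-n}|S|\ge1$ and
satisfies $\E X^2\le\nu+\nu^2$. By Cauchy--Schwarz,
\[
 \Pr[X>0]\ge\frac{\nu^2}{\nu+\nu^2}\ge\frac12\ge\frac1{n-g(n)}.
\]

Now suppose that $|S|<2^{n-v}$. Parts~1 and~3 of Lemma~\ref{lem:chain}
give
\[
 \sum_{c<R}\pi_c(S)\ge1-|S|\,2^{1-R}\ge1-2^{-\lambda}\ge1-\frac1n.
\]
The fallback is independent of $\phi$, and the isolator always succeeds
when the search does. Its success probability is thus at least
\[
 \frac{(1-1/n)^2}R\ge\frac{1-2/n}R\ge\frac1{R+2}=\frac1{n-g(n)},
\]
where the second inequality is equivalent to $R+2\le n$.
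\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:main}]
Statement~2 trivially implies statement~1.
Corollary~\ref{cor:barrier} leads from~1 to~3, and
Theorem~\ref{thm:converse} from~3 to~2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
For part~1 take $g(n)=\lceil C\log n\rceil$. Exhaustive search puts
$\SAT[g]$ in $\Ppoly$.

For part~2, suppose that $\SAT[g]\in\Ppoly$ with $g=\omega(\log n)$.
Let $n(v)$ be the least $n$ with $g(n)\ge v$. For every fixed $C$ and
all large $v$ we have $g(\lceil2^{v/C}\rceil)\ge v$, so
$n(v)=2^{o(v)}$. Padding an instance to length $\max(s,n(v))$ gives
circuits of size $(s+2)^{O(1)}2^{o(v)}$. Conversely, suppose that size
$(s+2)^{O(1)}2^{f(v)}$ suffices, with $f(v)=o(v)$. Let $g(n)$ be the
largest $v<n$ with $f(v)\le\log n$, or $0$ if there is none. This
function is nondecreasing, it is $\omega(\log n)$, and
$\SAT[g]\in\Ppoly$. Theorem~\ref{thm:main} completes both directions.

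For part~3 take $g(n)=\lfloor n^\eps\rfloor$. Then $\SAT[g]$ is
$\NP$-complete by padding, and $1/(n-n^\eps)\ge1/(n-g(n))$. So this
success implies $\NP\subseteq\Ppoly$. So does $(1+\eps)/n$, which
eventually exceeds $1/(n-n^\eps)$. Conversely, if $\NP\subseteq\Ppoly$,
then Theorem~\ref{thm:main} with $g(n)=n-1$ gives success one.
\end{proof}

\section{Arbitrary outputs}\label{sec:arbitrary}

A general output circuit can be long enough to list a point from every
cell, so Lemma~\ref{lem:many} has no analogue for it. We also cannot
test efficiently whether it meets a large set in exactly one point. The
next argument avoids both difficulties. It works for every kind of
filter, and it only asks whether an intersection is nonempty.

Given $2k$ sources $E_{i,0},E_{i,1}$ on $q$ variables, for
$1\le i\le k$, define
\begin{equation}\label{eq:product}
 H(u_1,w_1,\ldots,u_k,w_k)=\bigwedge_{i=1}^kE_{i,u_i}(w_i),
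 \qquad u_i\in\F_2,\quad w_i\in\F_2^q.
\end{equation}
This circuit has $n=k(q+1)$ variables and a common length
$(n+\ell)^{O(1)}$. Its satisfying set is a product of $k$ factors. A
block with one YES source contributes a point. A block with two YES
sources contributes two points that differ in $u_i$, and over $\F_2$
these form an affine line. Hence $H$ is an affine input whenever every
block has a YES source.

\begin{theorem}[Product transfer]\label{thm:product}
Let $k,q\ge1$ and $n=k(q+1)$. Suppose that an isolator succeeds with
probability at least $p\ge4/k$ on every $n$-variable affine input. For
every $\ell$ the following hold with $N=(n+\ell)^{O(1)}$, where the
exponent depends only on the isolator.
\begin{enumerate}
\item If the filters are nondeterministic circuits, then $(\ell,q)$ is
nondeterministically $N$-distinguishable.
\item If the filters are explicit unions, then $(\ell,q)$ is
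$N$-distinguishable.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\mu_0$ and $\mu_1$. For $0\le r\le k$, experiment $r$ fills the
blocks independently. In each block $i\le r$, both sources are
independent samples from $\mu_1$. In each block $i>r$, choose a uniform
bit $y_i$, and draw $E_{i,y_i}$ from $\mu_1$ and $E_{i,1-y_i}$ from
$\mu_0$. Run the isolator on \eqref{eq:product} to obtain $F$, and put
\[
 A_r=\Pr[\,F\cap\Sol(H)\ne\emptyset\,].
\]
In every experiment $H$ is an affine input, so $|F\cap\Sol(H)|=1$ with
probability at least $p$.

\paragraph{A test for one block.}
For $1\le r\le k$, test $r$ takes a source $E$ as input. It fills the
blocks $i\ne r$ as in experiment $r$, which for these blocks agrees
with experiment $r-1$. It chooses a uniform bit $y_r$, draws
$E_{r,y_r}$ from $\mu_1$, and sets $E_{r,1-y_r}=E$. Let
\[
 Z=\{z\in\Sol(H):u_r=y_r\}.
\]
This is an affine set, and it does not depend on $E$. The test runs the
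isolator on $H$ and accepts if $F\cap Z\ne\emptyset$.

If $E\sim\mu_0$, then $H$ is distributed as in experiment $r-1$, and
$Z=\Sol(H)$. The test accepts with probability $A_{r-1}$.

If $E\sim\mu_1$, then $H$ is distributed as in experiment $r$. Both
sources of block $r$ are independent samples from $\mu_1$ whatever the
value of $y_r$, so $y_r$ is independent of $(H,F)$. When
$F\cap\Sol(H)$ is empty, the test rejects. When it is a single point,
the test accepts with conditional probability exactly $1/2$. So the
test accepts with probability at most $A_r-p/2$.

\paragraph{Summing the advantages.}
The advantage of test $r$, in the direction required by
\eqref{eq:distinguish}, is at least $A_{r-1}-A_r+p/2$. The sum over $r$
is at least
\[
 A_0-A_k+\frac{kp}2\ge-1+2=1.
\]
Some test therefore has advantage at least $1/k$. By averaging, fix its
bits $y_i$, its other sources, and its seed so that the advantage
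remains at least $1/k$. The set $Z$ is now fixed, and we hardwire
equations for it.

The resulting distinguisher compiles $H$, runs the isolator, and must
decide whether $F\cap Z\ne\emptyset$. In case~1 it guesses a point $z$
and a certificate for $z\in F$, and checks the certificate and the
equations of $Z$. In case~2 it applies Lemma~\ref{lem:check}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Let the success be at least $c_0n^{-\delta}$, with $c_0>0$. Fix an
integer $b\ge1$ with $\delta(b+1)<b$. For satisfiability instances of
length $s$, put
\begin{equation}\label{eq:schedule}
 q=s,\qquad k=(q+1)^b,\qquad n=(q+1)^{b+1}.
\end{equation}
Then $c_0n^{-\delta}\ge4/k$ for all large $s$, and $n=s^{O(1)}$. Part~1
of Theorem~\ref{thm:product} and Lemma~\ref{lem:VV} give
polynomial-size nondeterministic circuits for unsatisfiability. Hence
$\coNP\subseteq\NPpoly$.

Conversely, assume this inclusion. The set of pairs $(H,z)$ such that
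no satisfying assignment of $H$ precedes $z$ lexicographically is in
$\coNP$, so it has polynomial-size nondeterministic circuits. The
isolator outputs the appropriate circuit with $H$ hardwired. This
filter contains the first satisfying assignment and no other, so the
success is one.
\end{proof}

Theorem~\ref{thm:arbitrary} covers in particular the implicit filters
asked about in \cite{BD2}, that is, circuits that compute an affine
predicate without displaying its coefficients.

\section{Explicit unions and parity decision trees}\label{sec:unions}

Both transfer theorems apply to explicit unions. The first gives the
better probability bound, and the second allows any number of systems.

\begin{proof}[Proof of Theorem~\ref{thm:unions}]
If $\NP\subseteq\Ppoly$, then a single affine system achieves success
one, so both statements hold.

Assume statement~1. Apply Corollary~\ref{cor:barrier} with
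$h(n)=\lceil n^\beta\rceil$ and $g(n)=\lfloor n^\eps\rfloor$, using
$\theta_h\le2$. It places the $\NP$-complete language $\SAT[g]$ in
$\Ppoly$.

Assume statement~2. With the parameters \eqref{eq:schedule}, part~2 of
Theorem~\ref{thm:product} and Lemma~\ref{lem:VV} give polynomial-size
deterministic circuits for unsatisfiability. Hence
$\NP\subseteq\Ppoly$.
\end{proof}

A parity decision tree converts in polynomial time to an explicit union
with one system per accepting leaf. So $\NP\subseteq\Ppoly$ follows
from success $(2+\eps)/n$ for trees with $n^{O(1)}$ accepting leaves,
and from success $\Omega(n^{-\delta})$, $\delta<1$, for trees of any
size polynomial in $L$.

\section{Conclusion and open problems}\label{sec:conclusion}

An explicit affine isolator must pay for every scale that it cannot
resolve by solving satisfiability. Removing $g(n)$ of the $n$ scales is
equivalent to deciding satisfiability on $g(n)$ variables in polynomial
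size. Richer outputs cannot improve the exponent of $n$ unless the
polynomial hierarchy collapses. The following questions are not settled
here.
\begin{enumerate}
\item \emph{The endpoint for arbitrary outputs.} Does success $C/n$,
for a large constant $C$, collapse the polynomial hierarchy? The
product gadget spends $q+1$ variables on each halving, so it stops at
order $q/n$.
\item \emph{The constant for unions.} With $n^{O(1)}$ systems, the
leading constant of the threshold lies between $1$ and $2$, unless
$\NP\subseteq\Ppoly$. What is its value?
\item \emph{Uniform isolators.} Does a uniform explicit affine isolator
with success $(1+\eps)/n$ imply $\NP=\mathsf{RP}$? Our distinguishers
rely on hardwired sources and witnesses.
\end{enumerate}

\end{document}
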